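\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\def\nat{{\mathbb N}}
\def\E{{\mathbb E}}
\def\M{{\mathbb M}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\R{{\mathcal R}}
\def\Sg{{\mathcal S}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\ep{\varepsilon}
\def\bi{{\mathbf i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{On Stable Renormings of Noncommutative $L_p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be the hyperfinite ${\rm II}_1$ factor and let $1\le p<\infty$.
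We prove that $L_p(\R)$ is isomorphic to a stable Banach space, in the sense of
Krivine and Maurey, if and only if $p$ is $2$, $4$ or $6$.
It follows that for every other $p$, and every von Neumann algebra $\N$, the
space $L_p(\N)$ has an equivalent stable norm if and only if $\N$ is of type I.
For $1<p<\infty$ all of these spaces are known to be asymptotically symmetric.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Following J.L.~Krivine and B.~Maurey \cite{KM}, a norm on a Banach space is
called {\em stable\/} if
\begin{equation}\label{eq:stable}
\lim_{n,\U}\lim_{m,\V}\|x_n+y_m\|=\lim_{m,\V}\lim_{n,\U}\|x_n+y_m\|
\end{equation}
for all bounded sequences $(x_n)$, $(y_m)$ and all ultrafilters $\U,\V$.
They showed that $L_p$ is stable for $1\le p<\infty$ and that every infinite
dimensional subspace of a stable space contains some $\ell_r$.
This gave a new proof of a theorem of Aldous \cite{Al}.
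To obtain isomorphic copies of $\ell_r$ in this way it is enough to have an
{\em equivalent\/} stable norm.

For noncommutative $L_p$ spaces the isometric situation is understood.
The Schatten classes are stable \cite{Ar}, and J.L.~Marcolino Nhany \cite{MN}
proved that for $p\ne2$ the space $L_p(\N)$ is stable if and only if $\N$ is of
type I.
On the other hand M.~Junge and H.~Rosenthal found that for $1<p<\infty$ every
$L_p(\N)$ is {\em asymptotically symmetric\/} (see \cite{JKO}).
This means that permuting the limits in
$\lim_{n_1}\ldots\lim_{n_m}\|x^1_{n_1}+\cdots+x^m_{n_m}\|$ changes the value at
most by a factor independent of $m$.
That result motivated the study of asymptotic symmetry by Junge, Kutzarova and
Odell \cite{JKO}.
Every space with an equivalent stable norm has this property, and they point out
the lack of a criterion in the converse direction.
For the spaces from which their work started, this leaves the following question.

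\begin{prob}\label{prob1}
Let $1\le p<\infty$, $p\ne 2$, and let $\N$ be a von Neumann algebra which is not
of type I. Is $L_p(\N)$ isomorphic to a stable space?
\end{prob}

The familiar asymptotically symmetric spaces with no equivalent stable norm, such
as Tsirelson's space and the example in \cite{KuM}, are ruled out because they
contain no $\ell_r$.
We know of no earlier answer to Problem~\ref{prob1} for any $\N$ and $p$.
The answer turns out to depend on $p$.
Let $\R$ denote the hyperfinite ${\rm II}_1$ factor.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$. Then $L_p(\R)$ is isomorphic to a stable space if and only
if $p\in\{2,4,6\}$.
\end{thm}

If $\N$ is not of type I then $L_p(\N)$ contains $L_p(\R)$ isometrically
(\cite{MN}, see also \cite[\S3]{PX2}).
Thus we obtain the isomorphic form of Marcolino Nhany's theorem, and
Theorem~\ref{thm:main} shows that the excluded exponents are needed.

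\begin{cor}\label{cor:main}
Let $1\le p<\infty$, $p\notin\{2,4,6\}$, and let $\N$ be any von Neumann algebra.
Then $L_p(\N)$ is isomorphic to a stable space if and only if $\N$ is of type I.
\end{cor}

In particular, outside type I, Aldous' theorem cannot be carried over to
$L_p(\N)$, $1\le p<2$, by applying \cite{KM} to a renorming of the whole space.

For $p=4$ and $p=6$ the stable norm is given by the martingale square functions.
This is shown in \S2.
The negative part has to deal with an arbitrary equivalent norm.
In \S3 we show that a stable norm on $L_p(\R)$, once averaged over suitable
embeddings, cannot tell how an independent scalar summand is placed relative to
the rest of the vector.
For example, it does not distinguish $x+\ep$ from $x+w\ep$, where $\ep$ is an
independent sign and $w$ is a symmetry which may be related to $x$ in any way.
One such change alters the $L_p$ norm by a bounded factor only.
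We then construct long chains of changes which alter it by an arbitrarily large
factor.
The case $p<2$ is treated in \S4.
After a reduction to positive operators in \S5, the case $p>6$ is treated in \S6
and the remaining cases in \S7.

\S1 contains notation and the results we quote.
Types, their convolution, and the use of a point where the weak and norm
topologies nearly agree all come from \cite{KM}.
Lemma~\ref{lem:idem} is a standard argument in Ellis' theory of compact
semigroups.

\section{Preliminaries}

Let $\B=\bigcup_n\M_{n!}$, with unital inclusions and the normalized trace.
Let $\R_0$ be the algebraic tensor product of a sequence of copies of $\B$, which
we call {\em sites}.
We regard $\R_0$ as a dense subspace of $L_p(\R)$.
Let $G=\{0,1\}^\nat$ be the Cantor group with its Haar measure.
$C(G^S)$ denotes the {\em locally constant\/} functions on $G^S$, and we fix a
unital trace preserving embedding of $C(G)$ in $\B$.
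We put $\ep(\omega)=(-1)^{\omega(1)}$.

We shall use the following results.
\begin{itemize}
\item[(A)] A bounded subset of $\ell_\infty(B)$ satisfying the double limit
condition is relatively weakly compact \cite{Gr}.
Its closed convex hull is then weakly compact, and so has slices of arbitrarily
small diameter (see \cite{Bo}).
\item[(B)] A compact Hausdorff semigroup $\Sg$ in which right multiplications are
continuous contains an idempotent $\eta$ such that $\eta\Sg\eta$ is a group
\cite[Chapters 1, 2]{HS}.
\item[(C)] Let $N\ge3$. A continuous real function on the rank one projections of
$\M_N$ which has the same sum over all decompositions of $1$ is of the form
$e\mapsto\tau(he)$ \cite{Gl}.
\item[(D)] For $2\le p<\infty$ and self-adjoint $b_i$,
$(\E\|\sum\ep_ib_i\|_p^p)^{1/p}$ is equivalent to $\|\sum b_i^2\|_{p/2}^{1/2}$.
Also $\|x\|_p$ is equivalent to the maximum of the $L_p$ norms of the column and
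row martingale square functions of $x$.
The constants depend only on $p$ (see \cite{PX1,PX2}).
\end{itemize}

A {\em mean\/} is a finitely additive probability defined on all subsets of a
set.
We use probabilistic language for means.
When several choices are made in succession we mean the iterated integral, the
last choice being integrated first.

Let $\tn{\cdot}$ be a stable norm on $X$.
The {\em type\/} of a mean $\mu$ on a bounded subset of $X$ is the function
$t_\mu(x)=\int\tn{x+y}\,d\mu(y)$.
We write $\|\cdot\|_B$ for the supremum norm on a bounded set $B\subseteq X$.

\begin{prop}\label{prop:types}
Let $(t_i)$ be types of means on a fixed bounded set, and let $m$ be a mean on
the index set.
\begin{itemize}
\item[a)] The $t_i$ lie in a weakly compact convex subset of $\ell_\infty(B)$.
The pointwise integral $\int t_i\,dm$ is a type, and the integral commutes with
every bounded linear functional on $\ell_\infty(B)$.
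\item[b)] $(t_\mu*t_\nu)(x)=\iint\tn{x+y+z}\,d\mu(y)\,d\nu(z)$ defines a
commutative and associative operation on types, and
$(\int t_i\,dm)*t=\int t_i*t\,dm$.
\item[c)] Let bounded vectors $y_1,\ldots,y_k$ be produced by finitely many
successive choices, where the means used for $y_j$ depend only on the earlier
choices for $y_j$.
However these choices are interlaced, the type of $\sum y_j$ is the convolution
of the types of the $y_j$.
\end{itemize}
\end{prop}

\begin{proof}
The first claim of a) follows from \eqref{eq:stable} and (A).
If $t_i=t_{\mu_i}$, then $\int t_i\,dm$ is the type of $\int\mu_i\,dm$.
It is a pointwise limit of convex combinations of the $t_i$, and on a weakly
compact set pointwise and weak convergence agree.
This proves a).
Integration against $\nu$ is a bounded functional, so a) shows that the order of
integration in b) is irrelevant.
Hence the integral equals both $\int t_\mu(x+z)\,d\nu(z)$ and
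$\int t_\nu(x+y)\,d\mu(y)$, and b) follows.
For c), integrate the choices one at a time, starting from the last.
By b), each integration averages one factor of the convolution and leaves the
others unchanged.
\end{proof}

\section{The cases $p=4$ and $p=6$}

\begin{thm}\label{thm:pos}
Let $\N$ be a hyperfinite finite von Neumann algebra with separable predual.
Then $L_4(\N)$ and $L_6(\N)$ have equivalent stable norms.
\end{thm}

\begin{proof}
Let $q=p/2\in\{2,3\}$.
Let $d_kx$ be the martingale differences of $x$ for an increasing sequence of
finite dimensional subalgebras generating $\N$.
Put $\sigma(x)=\sum_k(d_kx)^*(d_kx)\in L_q(\N)$.
By (D),
$$\tn{x}=\big(\tau(\sigma(x)^q)+\tau(\sigma(x^*)^q)\big)^{1/p}$$
is an equivalent norm.
It suffices to show that any two bounded sequences have subsequences along which
the two iterated limits of $\tau(\sigma(x_n+y_m)^q)$ agree.

Passing to subsequences and perturbing, we may assume that $x_n=x+x_n'$ and
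$y_m=y+y_m'$.
Here $x'_n$ and $y'_m$ have finitely many nonzero differences, all of index
greater than $n$ and $m$ respectively.
In either iterated limit $\sigma(x_n+y_m)$ may then be replaced by $c+a_n+b_m$,
where $c=\sigma(x+y)$, $a_n=\sigma(x_n')$ and $b_m=\sigma(y_m')$.

Expand $\tau((c+a_n+b_m)^q)$.
A word of at most three letters which contains both $a_n$ and $b_m$ can be
rotated into the form $u_nv_m$.
The sequences $(u_n)$ and $(v_m)$ are bounded in the mutually dual reflexive
spaces $L_{q/i}$ and $L_{q/(q-i)}$ for some $0<i<q$.
So both iterated limits of $\tau(u_nv_m)$ equal the pairing of the weak limits.
The other words depend on at most one index.
\end{proof}

For $p=8$ this proof fails because of the word $a_nb_ma_nb_m$.
In the rest of the paper we assume that $\tn{\cdot}$ is a stable norm on
$L_p(\R)$ with $\|x\|_p\le\tn x\le K\|x\|_p$, and we derive a contradiction when
$p\notin\{2,4,6\}$.

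\section{Averaging a stable norm}

We shall replace $\tn{\cdot}$ by norms on spaces of random matrices.
These norms also depend on some combinatorial data attached to the underlying
variables.
Fix $r\in\nat$.

\begin{defin}\label{def:diagram}
A {\em diagram\/} is a finite partially ordered set $S$, whose elements we call
{\em steps}.
Each step has a {\em level\/} in $\{1,\ldots,r\}$, and $s\prec s'$ implies that
$s$ has smaller level than $s'$.
The steps are enumerated in some order of nondecreasing level.
We put $\P(S)=\B\otimes C(G^S)$, the matrix valued functions of independent
variables $\omega_s\in G$, $s\in S$.

A {\em cluster\/} is a real function $y\in C(G^T)$, where $T$ is a diagram with a
least element, the {\em root}.
\end{defin}

\begin{defin}\label{def:shift}
A {\em shift\/} in a $*$-algebra is a finitely supported family
$v=(v_g)_{g\in G}$ of mutually orthogonal projections.
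Its support is $\bar v=\sum_gv_g$.
A projection $e$ is identified with the shift having $v_0=e$ and no other nonzero
term.
If $v$ and $w$ commute, their product is the shift $(vw)_g=\sum_hv_hw_{g+h}$.
A {\em pattern\/} is a finite sequence of shifts whose supports are orthogonal and
sum to $1$.
\end{defin}

Let $y$ be a cluster with root variable $\omega_0$ and remaining variables
$\omega'$.
Let $A\subseteq S$ be closed downwards, possibly empty, and consist of steps of
smaller level than the root.
For a shift $v$ in $\P(A)$ we put
$$y[v]=\sum_g v_g\,y(\omega_0+g,\omega').$$
{\em Each occurrence of $y[v]$ uses a new copy of $T$}.
This copy is {\em attached to $A$}, which means that its steps lie above those of
$A$ and are incomparable with all other steps.
They may be inserted anywhere in the enumeration, provided that the levels and the
enumeration of $T$ are respected.

We shall often use the following shift.
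If $w$ is a self-adjoint partial isometry and $0\ne g\in G$, let $v(w,g)$ have the
terms $w^+$ at $0$ and $w^-$ at $g$.
Its support is $w^2$.
If $y=y_0+y_1$, where $y_0$ is invariant and $y_1$ changes sign under translation
of the root variable by $g$, then
\begin{equation}\label{eq:twist}
y[v(w,g)]=w^2y_0+wy_1 .
\end{equation}

\begin{thm}\label{thm:Phi}
There are norms $\Phi$ on the spaces $\P(S)$ with the following properties.
\begin{itemize}
\item[a)] $\|x\|_p\le\Phi(x)\le K\|x\|_p$.
\item[b)] $\Phi(x)$ is unchanged if we delete a maximal step on which $x$ does not
depend.
\item[c)] Let $x\in\P(S)$, let $y$ be a cluster and let $(v_a)$ be a pattern with
$v_a$ in $\P(A_a)$.
Then $\Phi(x+\sum_ay[v_a])$ does not depend on the pattern, on the sets $A_a$ to
which the copies are attached, or on the places of the copies in the enumeration.
\end{itemize}
\end{thm}

The proof requires two lemmas about patterns in $\R_0$.
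A mean on these patterns is {\em remote\/} if, for every $j$, with probability one
the pattern involves only sites beyond $j$.
If $F$ is a pattern and $\Theta=(\Theta_v)_{v\in F}$ is a family of patterns on
later sites, then $F\Theta$ denotes the pattern $(vw:v\in F,\ w\in\Theta_v)$.
We say that $\Theta$ is {\em chosen by $\nu$\/} if the $\Theta_v$ are chosen
successively by the remote mean $\nu$.

A {\em kind\/} is a function $c$ which assigns to each shift $v$ in $\R_0$ the type
of a mean on $\{y\in\bar v\R_0\bar v:\|y\|_\infty\le1\}$.
For a sequence $F$ of shifts with orthogonal supports, let $c(F)$ be the
convolution of the types $c(v)$, $v\in F$.
It is the type of a mean on the unit ball of $\R_0$.
A remote mean $\mu$ acts on kinds by
$$(\mu c)(v)=\int c\big((vw)_{w\in F}\big)\,d\mu(F).$$
By Proposition~\ref{prop:types}~b),
\begin{equation}\label{eq:compose}
(\nu c)(F)=\int c(F\Theta)\,d\Theta\quad\text{if $\Theta$ is chosen by $\nu$.}
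\end{equation}

\begin{lem}\label{lem:idem}
There is a remote mean $\eta$ such that $\eta\nu\eta c=\eta c$ for all remote means
$\nu$ and all kinds $c$.
\end{lem}

\begin{proof}
Let $\Sg$ be the set of maps $c\mapsto\mu c$ with $\mu$ remote, in the topology of
pointwise convergence.
It is a continuous affine image of the compact convex set of remote means.
By \eqref{eq:compose} it is closed under composition, and right multiplications
are continuous and affine.
Take $\eta$ as in (B) and let $g\in\eta\Sg\eta$.
A cluster point $h$ of $\frac1n(g+\cdots+g^n)$ satisfies $hg=h$, and hence
$h\eta=h$.
Thus $(\eta h\eta)g=\eta h\eta$.
Since $\eta\Sg\eta$ is a group, $g=\eta$.
\end{proof}

Taking for $\nu$ the point mass at the pattern $(1)$ gives $\eta\eta c=\eta c$.

\begin{lem}\label{lem:absorb}
There is a remote mean $\gamma$ with the following property.
If $c=\eta c$ is a kind, $B$ is bounded, $\nu$ is remote and $\Theta$ is chosen by
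$\nu$, then
\begin{equation}\label{eq:absorb}
\iint\|c(F\Theta)-c(F)\|_B\,d\Theta\,d\gamma(F)=0 .
\end{equation}
\end{lem}

\begin{proof}
Fix kinds $c_i=\eta c_i$, $i\le m$, a bounded set $B$, an integer $j$ and
$\delta>0$.
For a pattern $F$ on sites beyond $j$ let
$\xi(F)=(c_i(F))_{i\le m}\in\ell_\infty(B)^m$.
The closed convex hull $H$ of these points is weakly compact and has diameter at
most $2K$.
By (A) there are a functional $\psi$ and $\beta>0$ such that the slice
$\{\psi>\sup_H\psi-\beta\}$ of $H$ has diameter less than $\delta$.
Choose $F_0$ with $\psi(\xi(F_0))>\sup_H\psi-\beta\delta$.
Let $\gamma_0$ be the distribution of $F=F_0\Theta_0$, where $\Theta_0$ is chosen
by $\eta$.

By \eqref{eq:compose}, the average of $c_i(F)$ is $(\eta c_i)(F_0)=c_i(F_0)$.
For any $\nu$, the average of $c_i(F\Theta)$ is
$$(\eta\nu c_i)(F_0)=(\eta\nu\eta c_i)(F_0)=c_i(F_0).$$
Apply $\psi$, using Proposition~\ref{prop:types}~a).
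By Markov's inequality each of $\xi(F)$ and $\xi(F\Theta)$ lies in the slice with
probability at least $1-\delta$.
So for $\gamma_0$, for each $c_i$ and for all $\nu$, the integral in
\eqref{eq:absorb} is at most $(1+4K)\delta$.
Let $\gamma$ be a weak$^*$ cluster point of the means $\gamma_0$ as the finite set
of kinds, $B$ and $j$ increase and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
We construct a random homomorphism $\pi:\P(S)\to\R_0$.
Sites are chosen by a fixed free ultrafilter.
With probability one, each choice below involves only sites beyond those already
used.

First choose a pattern by $\gamma$.
For each shift $u_r$ in it choose a new pattern by $\gamma$, for each shift
$u_{r-1}$ in that pattern choose another one, and so on.
Call a resulting chain $(u_r,\ldots,u_1)$ a {\em cell}.
The projections $\bar u_r\cdots\bar u_1$ are orthogonal and sum to $1$.
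We put
$$\pi(x)=\sum_{\rm cells}\bar u_r\cdots\bar u_1\,\pi'(x),$$
where $\pi'$ is constructed separately for each cell, as follows.

Choose a site and let $\pi'$ map $\B$ onto it.
Then treat the steps in their order of enumeration.
Each step will receive a finite partition of unity, whose members we call its
{\em atoms}.
For $A\subseteq S$ let $\D(A)$ be the common refinement of the partitions of the
steps in $A$, ordered lexicographically, with $\D(\emptyset)=\{1\}$.
Let $s$ have level $k$.
For each $d\in\D(\{s':s'\prec s\})$ choose a pattern by $\eta$, and for each shift
$w$ in this pattern choose a site $j(d,w)$.
The atoms of $s$ are the projections $d\bar w$.
For $f\in C(G)$ put
\begin{equation}\label{eq:pi}
\pi'(f(\omega_s))=\sum_{d,w}\sum_g d\,(u_kw)_g\,f(\cdot+g)_{j(d,w)} ,
\end{equation}
where the subscript indicates the site at which the function is placed.

All the shifts chosen generate a finite dimensional abelian algebra, which lives
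on sites other than those chosen for $\B$ and for the steps.
Under each of its minimal projections, $\pi$ places $\B$ and the variables
$\omega_s$ at distinct sites, after translating the variables.
Hence $\pi$ is a trace preserving $*$-homomorphism.
Let $\Phi(x)$ be the average of $\tn{\pi(x)}$.
Then a) holds.
So does b), since the choices for a maximal step affect no other step.

To prove c) we may assume that $\|y\|_\infty\le1$.
Let $k$ be the level of the root and let $z=x+\sum_ay[v_a]$.
Fix $u_r,\ldots,u_{k+1}$ and let $e=\bar u_r\cdots\bar u_{k+1}$.
By Proposition~\ref{prop:types}~c), it suffices to show that the type of $e\pi(z)$
does not depend on the data listed in c).

Define a kind $c_0$ as follows.
Let $v$ be a shift on sites beyond those of $u_r,\ldots,u_{k+1}$.
Choose a site for the root of $y$, translate the root variable by $v$, and give
the root the single atom $1$.
Treat the other steps of $y$ by \eqref{eq:pi}, which involves only
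$u_{k+1},\ldots,u_r$.
Let $c_0(v)$ be the type of the resulting image of $y$, multiplied by $e\bar v$.
For all other $v$ let $c_0(v)$ be the type of $0$.
Put $c=\eta c_0$.

The next choice in the construction is a pattern $F$, made by $\gamma$.
For $u\in F$ let $\zeta_u$ comprise the following choices made for $u_k=u$: the
rest of the cells, their sites for $\B$, and everything concerning steps of level
less than $k$.
The mean governing $\zeta_u$ does not depend on $F$ or $u$.
By Proposition~\ref{prop:types}~c) we may make the choices $\zeta_u$, $u\in F$,
successively and before all remaining ones.
Each $\zeta_u$ determines a pattern
$$\Theta_u=\big(\bar u_{k-1}\cdots\bar u_1\,d\,\pi'(v_a)\big),$$
indexed by the cells which continue $u$, by $a$, and by $d\in\D(A_a)$.
Thus $\Theta=(\Theta_u)$ is chosen by a fixed remote mean.

Given $F$ and $\zeta=(\zeta_u)$, the remaining choices for $S$ are independent of
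those for the copies of $y$, because no step of $S$ lies above a new step.
Moreover, by \eqref{eq:pi}, the copy $y[v_a]$ is realized by separate choices
under each $d\in\D(A_a)$, and then under each atom of its root.
Hence the piece of it which corresponds to $w\in\Theta_u$ has type
$(\eta c_0)(uw)=c(uw)$.
By Proposition~\ref{prop:types}~c), the type of $e\pi(z)$ is
$$\iint t(F,\zeta)*c(F\Theta)\,d\zeta\,d\gamma(F),$$
where $t(F,\zeta)$ is the type of $e\pi(x)$ given $F$ and $\zeta$.
The kind $c$ was fixed before $F$ was chosen.
So Lemma~\ref{lem:absorb} allows us to replace $c(F\Theta)$ by $c(F)$.
The resulting expression involves none of the data listed in c).
\end{proof}

\section{The case $p<2$}

\begin{thm}\label{thm:small}
If $1\le p<2$, then $L_p(\R)$ has no equivalent stable norm.
\end{thm}

Theorem~\ref{thm:Phi}~c) concerns shifts whose supports sum to $1$.
The next lemma removes this restriction, with an error that does not grow under
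repetition.

\begin{lem}\label{lem:cancel}
Let $y$ be a cluster.
Let $(v_a)$ and $(v'_b)$ be finite families of shifts, each with orthogonal
supports, and assume that $\sum\bar v_a=\sum\bar v'_b$.
Let $Y$ and $Y'$ be sums of $n$ copies of $\sum_ay[v_a]$ and of $\sum_by[v'_b]$
respectively.
Then for all $x$, all $n$ and all attachments,
$$|\Phi(x+Y)-\Phi(x+Y')|\le2K\|y\|_p .$$
\end{lem}

\begin{proof}
Let $e=\sum\bar v_a$ and add one term $y[1-e]$.
In its presence, Theorem~\ref{thm:Phi}~c) exchanges a copy of $\sum_ay[v_a]$ for a
copy of $\sum_by[v_b']$.
Do this $n$ times and then remove $y[1-e]$.
Adding and removing this term each cost at most $K\|y\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $(e_{ij})_{i,j=0}^m$ be matrix units in $\B$ with $\sum e_{ii}=1$, and let
$w_j=e_{0j}+e_{j0}$ for $1\le j\le m$.
Let $s_1,\ldots,s_m$ be independent, each the sum of $n$ copies of $n^{-1/2}\ep$.
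By \eqref{eq:twist} and Lemma~\ref{lem:cancel}, applied once for each $j$,
$$\Big|\Phi\Big(\sum_jw_js_j\Big)-\Phi\Big(\sum_j(e_{00}+e_{jj})s_j\Big)\Big|
\le2Kmn^{-1/2}.$$
The first matrix has rank at most two, with singular values $(\sum s_j^2)^{1/2}$.
So the $p$-th power of its norm is at most $2m^{p/2}/(m+1)$.
The norm of the second is at least $\frac12\E|s_1|\ge\frac14$.
Letting $n\to\infty$ and then $m\to\infty$ contradicts Theorem~\ref{thm:Phi}~a).
\end{proof}

\section{Reduction to positive operators}

From now on $p>2$ and $q=p/2$.
The integer $n$ is always a power of $2$.
We let $z_n=1_{E_n}$ be a one step cluster, where $E_n\subseteq G$ is a coset of an
open subgroup of index $n$.

Let $\A=\M_N\otimes\mathbb C^m$ with $N\ge3$.
A {\em weight\/} on $\A$ is a finite sum $\mu=\sum\lambda_i\delta_{e_i}$, with
$\lambda_i>0$ and $e_i$ projections.
Its {\em barycenter\/} is $\sum\lambda_ie_i$.
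Suppose that $\A$ is represented unitally in $\P(A)$ and that $y_n$ is a one step
cluster of higher level than the steps of $A$.
Then $\mu\cdot y_n$ denotes the sum over $i$ of $\lfloor\lambda_in\rfloor$ copies of
$y_n[e_i]$.
Each copy may be attached to any set over which $e_i$ is defined.
Every finite subset of $\P(A)$ lies in the range of such a representation.

\begin{thm}\label{thm:Psi}
There are functionals $\Psi$ on the positive cones of the spaces $\P(S)$, for
diagrams with all levels less than $r$, and a constant $C=C(p,K)$ such that the
following hold.
\begin{itemize}
\item[a)] $\Psi$ is increasing,
$C^{-1}\|a\|_q^{1/2}\le\Psi(a)\le C\|a\|_q^{1/2}$, and
$|\Psi(a)-\Psi(b)|\le C\|a-b\|_q^{1/2}$.
\item[b)] For $x,y\ge0$, parts {\rm b)} and {\rm c)} of Theorem~\ref{thm:Phi} hold
for $\Psi$.
So does Lemma~\ref{lem:cancel}, with the bound $2C\|y\|_q^{1/2}$.
\item[c)] If $\mu$ and $\mu'$ are weights on $\A$ with the same barycenter, then
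$$\Psi(x+\mu\cdot z_n)-\Psi(x+\mu'\cdot z_n)\to0\quad\text{as }n\to\infty,$$
uniformly in $x\ge0$, in the representation of $\A$ and in the attachments.
\end{itemize}
\end{thm}

We first prove the analogue of c) for $\Phi$.

\begin{lem}\label{lem:linear}
Let $y_n=n^{-1/2}\ep$.
If $\mu$ and $\mu'$ are weights on $\A$ with the same barycenter, then
$\Phi(x+\mu\cdot y_n)-\Phi(x+\mu'\cdot y_n)\to0$, uniformly in $x$, in the
representation of $\A$ and in the attachments.
\end{lem}

\begin{proof}
For any two weights let $d(\mu,\mu')$ be the upper limit of the supremum of the
absolute value of this difference.
Then $d$ satisfies the triangle inequality and
$d(\mu+\rho,\mu'+\rho)\le d(\mu,\mu')$.
Since $\|y_n\|_p\to0$, Lemma~\ref{lem:cancel} shows that attachments are irrelevant
and that each projection may be split into minimal ones.
So we regard weights as measures on the compact set $\Sigma$ of minimal projections
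of $\A$.
The same lemma gives
\begin{equation}\label{eq:frames}
d\Big(t\sum\delta_{e_i},t\sum\delta_{e_i'}\Big)=0\quad
\text{if $t>0$ and }\sum e_i=\sum e_i'=1 .
\end{equation}

By (D), a sum of at most $\lambda n$ independent copies of $y_n$, with self-adjoint
coefficients $b_i\in\A$, has norm at most $C(\lambda)\max\|b_i\|_\infty$, where
$C(\lambda)\to0$ as $\lambda\to0$.
If two weights of bounded mass are weak$^*$ close, then after discarding a small
mass they can be matched so that matched projections are close.
Hence $d$ extends to a pseudometric on all positive measures on $\Sigma$ which is
weak$^*$ continuous on bounded sets.

Let $W$ be the linear space of all differences $\mu-\mu'$ such that
$d(t\mu,t\mu')=0$ for every $t>0$.
Let $\omega=\mu-\mu'$ be such a difference, and write $\mu=\omega^++\rho$,
$\mu'=\omega^-+\rho$.
Using $d(t\mu/j,t\mu'/j)=0$ $j$ times we get
$$d(t\omega^++t\rho/j,\ t\omega^-+t\rho/j)=0 .$$
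Letting $j\to\infty$ gives $d(t\omega^+,t\omega^-)=0$.
It follows that the unit ball of $W$ is weak$^*$ closed.
By the Krein--\v Smulian theorem $W$ is weak$^*$ closed.
By \eqref{eq:frames} and (C), applied to each summand of $\A$, every continuous
function annihilated by $W$ is of the form $e\mapsto\tau(he)$.
Thus $W$ contains every signed measure $\omega$ with barycenter $0$.
In particular $d(\omega^+,\omega^-)=0$ for $\omega=\mu-\mu'$, and so
$d(\mu,\mu')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Psi}]
For $a\ge0$ in $\P(S)$ choose a weight $\mu$ with barycenter $a$, and let
$D_n(a)=\mu\cdot(n^{-1/2}\ep)$, with steps of level $r$.
Put $\Psi(a)=\lim_n\Phi(D_n(a))$, the limit being taken along a fixed free
ultrafilter.
By Lemma~\ref{lem:linear} this does not depend on $\mu$ or on the attachments.
In particular $D_n(a)+D_n(b)$ may be used for $D_n(a+b)$.

The two sided estimate in a) follows from (D), and
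$\Psi(a+b)\le\Psi(a)+\Psi(b)$ by the triangle inequality.
By \eqref{eq:twist} and Lemma~\ref{lem:cancel}, changing the sign of $D_n(b)$
changes $\Phi(D_n(a)+D_n(b))$ by a quantity tending to $0$.
By convexity $\Psi(a)\le\Psi(a+b)$.
The last estimate in a) now follows from $a\le b+|a-b|$.

If $a$ does not depend on a maximal step, we need not attach anything to that step,
and so it can be deleted.
Next let $y\ge0$ be a cluster on $T$.
Form $D_n(y)$ from indicator functions, attaching the new steps to $T$.
This is a cluster with the same root, and $D_n(y)[v]$ is a choice of $D_n(y[v])$.
Applying Theorem~\ref{thm:Phi}~c) to $D_n(x)+\sum_aD_n(y)[v_a]$ gives the same
statement for $\Psi$.
The proof of Lemma~\ref{lem:cancel} now gives the rest of b).

The proof of Lemma~\ref{lem:linear} also proves c).
Indeed $\|z_n\|_q\to0$, and a sum of at most $\lambda n$ independent copies of $z_n$
has $L_q$ norm at most $C(\lambda)$, where $C(\lambda)\to0$ as $\lambda\to0$.
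\end{proof}

\section{The case $p>6$}

\begin{thm}\label{thm:large}
If $p>6$, then $L_p(\R)$ has no equivalent stable norm.
\end{thm}

Here and in \S7 we use a random walk absorbed at $0$.
Let $\ell,h\in\nat$ and take $r=h+2$.
For $1\le k\le h$ let $N_k$ be a sum of $n$ copies of $z_n$ of level $k+1$, attached
to all steps of smaller level.
Put
\begin{equation}\label{eq:walk}
W_0=\ell,\qquad\alpha_k=1_{\{W_{k-1}>0\}},\qquad W_k=W_{k-1}+\alpha_k(N_k-1).
\end{equation}
As $n\to\infty$ the $N_k$ converge, with all their moments, to independent Poisson
variables of mean $1$.
In moment computations we pass to this limit without further mention.
The sequence $(W_k)$ is a nonnegative martingale, and $\E(W_k-\ell)^2\le k$.

Let $h=\theta\ell^2$ with $\theta\in\nat$.
By Donsker's theorem, as $\ell\to\infty$, $W_h/\ell$ converges in law to the value
at time $\theta$ of a Brownian motion started at $1$ and absorbed at $0$.
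The second moment of this value is $1+\E\min(\theta,\sigma)$, where $\sigma$ is the
absorption time, and $\E\sigma=\infty$.
Hence
\begin{equation}\label{eq:growth}
\lim_{\theta\to\infty}\liminf_{\ell\to\infty}\E(W_{\theta\ell^2}/\ell)^q=\infty
\qquad(q\ge2).
\end{equation}
A quantity depending on a large parameter is called {\em negligible\/} if it is
eventually smaller than every negative power of that parameter.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $\theta$, let $\ell$ be large and put
$$h=\theta\ell^2,\qquad\lambda=\lceil\log^2\ell\rceil,\qquad
t=\frac1{\theta\ell\lambda^2},\qquad M=\frac{h\lambda}t=\theta^2\ell^3\lambda^3 .$$
Let $(e_{ij})_{i,j=0}^M$ be matrix units in $\B$ with $\sum e_{ii}=1$, and write
$e_i=e_{ii}$.
We shall remove the increments of $W_he_0$ one at a time, starting with the last.
The price is a small constant on each of the other diagonal entries.
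In what follows $n$ is so large that all errors coming from Lemma~\ref{lem:cancel}
are negligible in $\ell$.

Let $H_0=E_n$ and $H_{j+1}=H_j\cup(H_j+g_j)$ for $j<\lambda$, where $g_j$ is chosen
so that the union is disjoint.
Put $f_j=2^{-j}1_{H_j}$.
Then $f_{j+1}$ is invariant under $g_j$, while $o_j=f_j-f_{j+1}$ changes sign, and
$|o_j|=f_{j+1}$.
For $0\le s\le1$ put $f_{j,s}=f_{j+1}+so_j\ge0$.

Fix $k$.
Let $\Sigma(f)$ denote a sum of $n$ copies of $f$ of level $k+1$, attached to all
steps of smaller level.
Thus $\Sigma(f_0)=N_k$.
Each $\Sigma(f_j)$ is a sum of independent variables with values in $[0,2^{-j}]$ and
total mean $1$.
So $\E\exp\Sigma(f_j)\le\exp2$, and the variance is at most $2^{-j}$.
Consequently
\begin{equation}\label{eq:tails}
\|(\Sigma(f_j)-\lambda)^+\|_q\quad\text{and}\quad\|\Sigma(f_\lambda)-1\|_q
\quad\text{are negligible.}
\end{equation}

Let $x\ge0$ depend only on steps of level at most $k$.
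Let $t\le s\le1$ and $1\le i\le M$.
We claim that, up to a negligible error,
\begin{equation}\label{eq:reduce}
\Psi\big(x+\alpha_ke_0\Sigma(f_{j,s})\big)\le
\Psi\big(x+t^2\lambda e_0+3\lambda e_i+\alpha_ke_0\Sigma(f_{j,s-t})\big).
\end{equation}
Indeed, first add an independent term $\alpha_ke_i\Sigma'(f_{j,s})$, which can only
increase $\Psi$.
Let $w=e_{0i}+e_{i0}$.
By Lemma~\ref{lem:cancel} for $\Psi$, applied with the shift $v(\alpha_kw,g_j)$, the
two sums may be replaced by
$$\alpha_k\big((e_0+e_i)\Sigma(f_{j+1})+s\,w\,\Sigma(o_j)\big),$$
where both occurrences of $\Sigma$ use the same steps.
We have $\pm w\le te_0+t^{-1}e_i$.
So this operator is at most the same expression with $s-t$ in place of $s$, plus
$\Sigma(f_{j+1})(t^2e_0+e_i)$.
By \eqref{eq:tails} the last term may be replaced by $\lambda(t^2e_0+e_i)$, which
does not involve the steps of level $k+1$.
We may therefore apply Lemma~\ref{lem:cancel} in the opposite direction, and obtain
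$\alpha_ke_0\Sigma(f_{j,s-t})+\alpha_ke_i\Sigma'(f_{j,s-t})$.
By \eqref{eq:tails} the second term may be replaced by $2\lambda e_i$.
Deleting its steps proves \eqref{eq:reduce}.

Applying \eqref{eq:reduce} $1/t$ times takes $f_j$ to $f_{j+1}$.
After $\lambda/t$ applications $N_k$ has become $\Sigma(f_\lambda)$, which by
\eqref{eq:tails} may be replaced by $1$.
Since $W_k=(W_{k-1}-\alpha_k)+\alpha_kN_k$ and the first summand is nonnegative, this
turns $W_k$ into $W_{k-1}$.
We then delete the steps of level $k+1$.
Do this for $k=h,h-1,\ldots,1$, using a new index $i$ in every application of
\eqref{eq:reduce}.
There are $M$ applications and $Mt^2\lambda=\ell$.
So, up to a negligible error,
$$\Psi(W_he_0)\le\Psi\big(2\ell e_0+3\lambda(1-e_0)\big).$$
By Theorem~\ref{thm:Psi}~a), for large $\ell$,
$$\E W_h^q\le C'\big(\ell^q+\theta^2\ell^3\lambda^{q+3}\big),$$
where $C'$ depends only on $p$ and $K$.
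Since $q>3$, this contradicts \eqref{eq:growth}.
\end{proof}

\section{The case $2<p<6$}

The following result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:middle}
If $2<p<6$ and $p\ne4$, then $L_p(\R)$ has no equivalent stable norm.
\end{thm}

The main point is that for $1<q<3$ a fluctuation of mean zero can be moved from one
event to another without changing $\Psi$.
We first make this precise.

Let $2\le k<r$ and let $y\ge0$ be a cluster whose root has level $1$.
Let $A$ be the set of its steps of level less than $k$.
Let $\iota,\iota'\in C(G^A)$ satisfy $0\le\iota,\iota'\le\min(1,y)$.
Take weights made of indicator functions, with barycenters $\iota$ and $\iota'$.
Let $J(\iota)$ and $J(\iota')$ be the corresponding sums $\mu\cdot z_n$, of level $k$,
attached to subsets of $A$ containing the root.
Then
$$Q=y-\iota+J(\iota)\quad\text{and}\quad Q'=y-\iota'+J(\iota')$$
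are positive clusters.
All of this may depend on $n$.
We assume that the coefficients of the two weights do not, and that each moment of
$y$ is bounded independently of $n$.

Identify the range of the root variable with $G\times G$, and assume that our
functions depend only on the first factor.
Let $E$ be an event in the second factor, of probability $1/n_0$.
For a shift $v$ in $\B$, let $\Pi(Q,v)$ be the sum of $n_0$ copies of $(1_EQ)[v]$.
Conditioning on the number of events $E$ which occur, we get
\begin{equation}\label{eq:pop}
\E Q^q\le\E\,\Pi(Q,1)^q\le C_q\,\E Q^q .
\end{equation}
Below, $o(1)$ denotes a quantity which tends to $0$ when first $n\to\infty$ and then
$n_0\to\infty$.
Since $\|1_EQ\|_q=o(1)$, Lemma~\ref{lem:cancel} applies to the sums $\Pi$ with error
$o(1)$.

\begin{prop}\label{prop:transfer}
Let $1<q<3$.
Assume that $\iota'-\iota$ changes sign under a translation $g$ of the first factor of
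the root variable.
Then $\Psi(\Pi(Q,1))-\Psi(\Pi(Q',1))=o(1)$.
\end{prop}

Fix $0<\kappa\le1/4$ with $q+6\kappa<3$.
For large $L$ let $I=\lceil L^{2-\kappa}\rceil$ and
$$Z_L=L+\sum_{j=1}^I(V_j-1),$$
where each $V_j$ is a sum of $n$ copies of $z_n$ of level $k$, attached to the empty
set.
We have $\|Z_L\|_q\le C_qL$.
The next lemma shows that $Q$ can be changed to $Q'$ on two projections at once,
provided that one of them carries $Z_L^+$.

\begin{lem}\label{lem:pair}
Let $e,f\in\B$ be orthogonal equivalent projections and let $L^{-2}\le\beta\le1$.
Let $x\ge0$ be defined over steps other than those of $Z_L$ and of the sums $\Pi$
below.
Then
\begin{multline*}
\Psi\big(x+\Pi(Q,e)+\Pi(Q,f)+Z_L^+f\big)\\
\le\Psi\big(x+\Pi(Q',e)+\Pi(Q',f)+Z_L^+f+\beta e+\beta^{-1}L^{4\kappa-2}f\big)
+\delta(L)+o(1).
\end{multline*}
Here $\delta(L)$ is negligible and independent of $x,e,f,\beta$, and $o(1)$ is uniform
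in $x$.
\end{lem}

\begin{proof}
Let $w$ be a self-adjoint partial isometry with $w^2=e+f$ and $wew=f$, and let
$v=v(w,g)$.
By Lemma~\ref{lem:cancel} we may replace $\Pi(Q,e)+\Pi(Q,f)$ by $\Pi(Q,v)$, and
likewise for $Q'$.
Let $Y$, $\bi$ and $\bi'$ be the sums $\Pi(y,v)$, $\Pi(\iota,v)$ and $\Pi(\iota',v)$, all
formed with the same steps.
Let $A^*$ be the set of those steps which have level less than $k$.
Then $0\le\bi,\bi'\le Y$ and
$$\Pi(Q,v)=Y-\bi+J(\bi),\qquad\Pi(Q',v)=Y-\bi'+J(\bi').$$
Here $J(\bi)=\mu\cdot z_n$ and $J(\bi')=\mu'\cdot z_n$, for weights $\mu,\mu'$ in
$\P(A^*)$ with barycenters $\bi,\bi'$.
By \eqref{eq:twist}, $\bi'-\bi=\Lambda w$, where $\Lambda$ is scalar and $|\Lambda|$ is at
most the number of events $E$ which occur.

On the event $\Omega_0=\{|\Lambda|\le L^\kappa\}$ define $\phi\in[-\pi/4,\pi/4]$ by
$\sin2\phi=\Lambda/I$.
Put $\phi=0$ elsewhere.
Consider the projections
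$$f_\pm=\sin^2\phi\;e+\cos^2\phi\;f\pm\sin\phi\cos\phi\;w\ \in\P(A^*).$$
Then $\bi''=\bi+I(f_+-f_-)$ equals $\bi'$ on $\Omega_0$ and $\bi$ elsewhere.
Let
$$\Delta=\tfrac12\big(\beta e+\beta^{-1}L^{4\kappa-2}f\big)
=\tfrac12L^{2\kappa-1}(te+t^{-1}f),\qquad t=\beta L^{1-2\kappa}.$$
With $\phi_0=L^{2\kappa-2}$ we have $|\sin\phi|\le\phi_0$ and
$\phi_0\le t\le\phi_0^{-1}$.
Since $\pm w\le te+t^{-1}f$, it follows that
\begin{equation}\label{eq:rotate}
-\frac4L\Delta\le f_\pm-f\le\frac4L\Delta .
\end{equation}

Let $\Omega\subseteq\Omega_0$ be the event on which, in addition, every sum of consecutive
terms $V_j-1$ has absolute value at most $L/10$.
By Bernstein's inequality the complement of $\Omega$ has negligible probability, uniformly
in $n$ and $n_0$.
Apart from $x$, all operators below have moments bounded by powers of $L$.
So by Theorem~\ref{thm:Psi}~a) an inequality between them which holds on $\Omega$ may be
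used inside $\Psi$, with a negligible error.

We need Theorem~\ref{thm:Psi}~c) for operators which are not quite positive.
Let $J,J'$ be sums of level $k$ whose weights have the same barycenter, and let $b=b^*$ not
depend on their steps.
Since $J\ge0$ we have $\|(b+J)^-\|_q\le\|b^-\|_q$, and so
$\|(b+J)^+-(b^++J)\|_q\le2\|b^-\|_q$.
Therefore
\begin{equation}\label{eq:exchange}
\big|\Psi(x+(b+J)^+)-\Psi(x+(b+J')^+)\big|\le4C\|b^-\|_q^{1/2}+o(1).
\end{equation}
In our applications, once $n_0,L,e,f$ are fixed, only finitely many algebras $\A$ and weights
occur as $n$ varies.
So the uniformity in Theorem~\ref{thm:Psi}~c) justifies the term $o(1)$.

First apply \eqref{eq:exchange} $I$ times, with $J=V_jf$ and $b=(Z_L-V_j)f$, to attach the steps
of each $V_j$ to $A^*$.
The term $\Pi(Q,v)$ is included in $x$ here, and $b\ge0$ on $\Omega$.

For $0\le s\le I$ let $\bi_s=(1-s/I)\bi+(s/I)\bi''$.
Let $J(\bi_s)$ be formed from the corresponding convex combination of $\mu$ and
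$1_{\Omega_0}\mu'+1_{\Omega_0^c}\mu$, and put
$$b_s=Y-\bi_s+J(\bi_s)+Lf+\Delta+\sum_{j\le s}(V_j-1)f_-+\sum_{j>s}(V_j-1)f_+ .$$
By \eqref{eq:rotate}, $\Pi(Q,v)+Z_L^+f\le b_0$ on $\Omega$.

We have $\bi_{s-1}+f_+=\bi_s+f_-$.
Thus $J(\bi_{s-1})+V_sf_+$ and $J(\bi_s)+V_sf_-$ have the same barycenter.
Subtracting these sums from $b_{s-1}$ and $b_s$ respectively leaves the same operator $b$.
On $\Omega$, by \eqref{eq:rotate},
$$b\ge Lf+\Delta-(L/5+1)(f+4\Delta/L)\ge0 .$$
So \eqref{eq:exchange} takes $b_{s-1}^+$ to $b_s^+$ with a negligible error.

On $\Omega$ we have $0\le b_I\le Y-\bi'+J(\bi')+Z_L^+f+2\Delta$, again by \eqref{eq:rotate}.
Finally $I+1$ further applications of \eqref{eq:exchange} restore the attachments of the $V_j$
and of $J(\bi')$.
We arrive at $x+\Pi(Q',v)+Z_L^+f+2\Delta$.
The number of negligible errors is $O(I)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
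Let $L_1$ be large and let $L_2=L_1^{2/\kappa}$.
For $i=1,2$ choose a power of two $m_i$ with $L_i^{q+\kappa}\le m_i\le2L_i^{q+\kappa}$.
Decompose $1\in\B$ into equivalent projections.
Of these, $2m_2$ are called ordinary, $m_2/m_1$ are of class $1$, and one is of class $2$.
By Lemma~\ref{lem:cancel} we may replace $\Pi(Q,1)$ by the sum of the terms $\Pi(Q,e)$ over all
these projections.
On each projection $f$ of class $i$ add an independent copy of $Z_{L_i}^+f$.
This can only increase $\Psi$.

Take two ordinary projections $e_1,e_2$ and projections $f_1,f_2$ of class $1$ and $2$.
Apply Lemma~\ref{lem:pair} three times:
\begin{itemize}
\item[(i)] to $(e_1,f_1)$, with $L=L_1$ and $\beta=L_1^{-\kappa}$;
\item[(ii)] to $(e_2,f_2)$, with $L=L_2$ and $\beta=L_1^{-\kappa}$;
\item[(iii)] to $(f_1,f_2)$, with $L=L_2$ and $\beta=L_1^{-2}$, and with $Q$ and $Q'$ interchanged.
\end{itemize}
This changes $Q$ to $Q'$ on $e_1$ and $e_2$, and restores $Q$ on $f_1$ and $f_2$.
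It adds the constant $L_1^{-\kappa}$ on $e_1$ and $e_2$, and a constant at most
$2L_i^{5\kappa-2}$ on $f_i$.

Perform this cycle $m_2$ times, using each ordinary projection once and each projection of class
$i$ exactly $m_i$ times.
The constant accumulated on a projection of class $i$ is at most
$4L_i^{q+6\kappa-2}\le4L_i$.
The projections of class $i$ have total trace at most $1/m_i$.
So everything they carry has $L_q$ norm $O(L_im_i^{-1/q})=O(L_i^{-\kappa/q})$.
We remove it, remove the constant $L_1^{-\kappa}$ from the ordinary projections, and put
$\Pi(Q',f)$ on each $f$ of class $1$ or $2$.
By Lemma~\ref{lem:cancel} the result may be replaced by $\Pi(Q',1)$.

The number of applications of Lemma~\ref{lem:pair} is bounded by a power of $L_1$.
Hence
$$\Psi(\Pi(Q,1))\le\Psi(\Pi(Q',1))+\delta'(L_1)+o(1),$$
where $\delta'(L_1)\to0$ as $L_1\to\infty$.
The hypotheses are symmetric in $Q$ and $Q'$, so the proposition follows.
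\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Let $m+1$ be a power of $2$.
Let $\chi_0,\ldots,\chi_m$ be the indicator functions of the cosets of an open subgroup of index
$m+1$ in the first factor of the root variable, and put $\chi_*=1-\chi_0$.
Let $N_j$, $\alpha_j$ and $W_j$ be as in \eqref{eq:walk}.
Let $N_j'$ be a sum of $\lfloor n/m\rfloor$ further copies of $z_n$ of level $j+1$.
For $0\le k\le h$ define the cluster
$$P_k=\chi_0W_k+\chi_*\Big(\sum_{j\le k}\big(\alpha_j/m+(1-\alpha_j)N_j'\big)
+\sum_{k<j\le h}N_j'\Big).$$
In $P_k$ the steps of $N_j$ and $N_j'$ for $j\le k$ are attached to all steps of smaller level.
Those of $N'_j$ for $j>k$ are attached to the root only.

Let $1\le k\le h$, and let $y$ be obtained from $P_{k-1}$ by replacing $N_k'$ with the constant
$1/m$.
For $0\le i\le m$ put
$$\iota_i=\frac1m\chi_*+\frac1m\alpha_k\sum_{1\le j\le i}(\chi_0-\chi_j).$$
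Then $0\le\iota_i\le\min(1,y)$.
Choosing
$$J(\iota_0)=\chi_*N_k',\qquad J(\iota_m)=\chi_0\alpha_kN_k+\chi_*(1-\alpha_k)N_k',$$
we have $P_{k-1}=y-\iota_0+J(\iota_0)$ and $P_k=y-\iota_m+J(\iota_m)$.
The function $\iota_i-\iota_{i-1}=\alpha_k(\chi_0-\chi_i)/m$ changes sign under a translation which
interchanges $\chi_0$ and $\chi_i$, because $\alpha_k$ does not depend on the root variable.
So $mh$ applications of Proposition~\ref{prop:transfer} give
$$\Psi(\Pi(P_h,1))-\Psi(\Pi(P_0,1))=o(1).$$

By Theorem~\ref{thm:Psi}~a) and \eqref{eq:pop}, $\E P_h^q$ and $\E P_0^q$ are therefore equivalent,
with constants depending only on $p$ and $K$.
Multiply both by $m+1$ and let $m\to\infty$.
If $X_m$ is Poisson of mean $s/m$, then $m\E(X_m+O(1/m))^q\to s$, since $q>1$.
We obtain
\begin{equation}\label{eq:final}
\frac1{C'}(\ell^q+h)\le\E W_h^q+\sum_{j\le h}\E(1-\alpha_j)\le C'(\ell^q+h)
\end{equation}
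for all $\ell$ and $h$, where $C'$ depends only on $p$ and $K$.

If $2<q<3$, take $h=\theta\ell^2$.
The upper estimate in \eqref{eq:final} contradicts \eqref{eq:growth}.

If $1<q<2$, take $h=\lceil\ell^\rho\rceil$ with $q<\rho<2$.
Then $\E W_h^q\le(\ell^2+h)^{q/2}$, and $\E(1-\alpha_j)\le h/\ell^2$ by Chebyshev's inequality.
So the middle term of \eqref{eq:final}, divided by $h$, tends to $0$ as $\ell\to\infty$.
This contradicts the lower estimate.
\end{proof}

\begin{remark}
The two exceptional exponents enter in different ways.
For $p=4$ Proposition~\ref{prop:transfer} holds, but \eqref{eq:final} is true.
For $p=6$ the cost of the auxiliary projections is no longer small, either in \S6 or in
Proposition~\ref{prop:transfer}.
\end{remark}

The proof of Theorem~\ref{thm:pos} uses a filtration by finite dimensional algebras.
We have not decided the following part of Problem~\ref{prob1}.

\begin{prob}
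Let $p=4$ or $p=6$.
Is $L_p(\N)$ isomorphic to a stable space for every von Neumann algebra $\N$ with separable
predual?
\end{prob}

\end{document}
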